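\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Sets and Fields in Higher Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\prd}[1]{\Pi_{#1}\,}
\newcommand{\sm}[1]{\Sigma\left(#1\right).\,}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathbb N}
\newcommand{\II}{\mathbb I}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Mod}{\mathcal N}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\Real}{\mathsf{Real}}
\newcommand{\const}{\mathsf{const}}
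\newcommand{\wsup}{\mathsf{sup}}
\newcommand{\apart}{\mathrel{\#}}
\newcommand{\down}{\mathbin{\downarrow}}
\newcommand{\brck}[1]{\left\Vert #1\right\Vert}

\begin{document}

\begin{abstract}
In univalent type theory, each universe $\UU$ is followed by one that has strictly more sets, groups and rings.
Without classical axioms, however, it is hard to tell which sets of the higher universe are really new.
Bezem, Coquand, Dybjer and Escard\'o have asked whether the set of predicates on $\UU$ is new, and whether some new set has decidable equality.
We answer both questions.
First, the predicates on $\UU$ have no copy in $\UU$, and this needs no resizing axiom.
Second, it is consistent that no set with decidable equality, or even with a tight apartness relation, is new.
One proof is an argument about ordinals, while the other uses a realisability model.
As an application, we show that the existence of more \emph{fields} in the next universe is independent of the theory.
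\end{abstract}

\maketitle

\section{Introduction}

A universe $\UU$ of Martin-L\"of type theory cannot be one of its own elements, and this is why the theory provides a successor $\UU^+$ for it.
The place of a type in this hierarchy is only an upper bound on its size.
A type in $\UU^+$ may well be equivalent to one in $\UU$, in which case we say that it has a \emph{copy} in $\UU$, or that it is \emph{small}.
We call it \emph{large} if it has no such copy.
The standard example of a large type is $\UU$ itself.

With univalence, this example is not a set, so it cannot be the carrier of a group or a ring.
A large set is given by the ordinals of $\UU$, by the argument of Burali-Forti.
Assuming excluded middle, this settles the matter for most kinds of algebraic structure: the ordinals can serve as the generators of a free group, or as the variables of a field of rational functions.

Two things go wrong in a constructive setting.
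One is that a subtype of a small type need not be small.
The axiom which repairs this is \emph{propositional resizing}, saying that every proposition in $\UU^+$ has a copy in $\UU$.
In its absence, we cannot show that a set is large just by embedding the ordinals into it.
The other is that we cannot decide whether two ordinals are equal, while a field needs some way of telling its elements apart.

Bezem, Coquand, Dybjer and Escard\'o~\cite{BCDE} have recently overcome these difficulties for groups and, more generally, for the models of algebraic theories.
They conclude with three questions, two of which isolate the obstacles that we have just described.
Writing $\Omega_\UU$ for the type of propositions in $\UU$, these are:
\begin{itemize}
\item Does the set $\UU\to\Omega_\UU$ have a copy in $\UU$ \cite[Question~10.5]{BCDE}?
They show that it does not if propositional resizing holds~\cite[Prop.~4.17]{BCDE}, and leave open whether this assumption can be removed.
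\item Is there a large set with decidable equality \cite[Question~10.4]{BCDE}?
Excluded middle provides one, and they expect it to be consistent that there is none.
\end{itemize}

In this paper, we settle both.
For the first, we show that univalence alone rules out a copy.
The ingredients are Hartogs' construction~\cite{hartogs} and well-founded recursion.
The point of the ``ordinal'' proof is that recursion lets us \emph{rebuild} sufficiently many ordinals from small data, so that we never have to resize the statement that they exist.

For the second, we confirm the expectation, and we do so for the much wider class of sets with a tight apartness relation.
The closest earlier result is due to McCarty~\cite{mccarty}, who proved that such sets are subcountable under Kleene realisability for intuitionistic set theory.
That interpretation does not provide univalent universes.
Uemura's cubical assemblies~\cite{uemura} do, but in this model, a proposition can fail to hold even though it has computable witnesses everywhere.
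Swan and Uemura~\cite{swanUemura} have shown how to force a family of such propositions by passing to a subuniverse, and have used this to obtain Church's thesis.
Our ``realisability'' proof applies their method to a family which says that points have realisers.
This family is small, yet it controls the closed types with an apartness relation in \emph{all} universes.
We also have to show that the subuniverse is closed under W-types, as these are part of the theory in which the question is asked.

\textbf{Outline.}
Section~\ref{sec:statements} contains the two theorems.
We prove the first in Section~\ref{sec:ordinal} and the second in Section~\ref{sec:realisability}; these sections can be read independently.
Section~\ref{sec:fields} applies the second theorem to fields and other structures.
In Section~\ref{sec:picture}, we summarise what is now known and explain the limits of our model.

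\textbf{Setting.}
By \emph{univalent type theory}, we mean the theory of the main result of~\cite{BCDE}.
It is intensional Martin-L\"of type theory with $\mathbf 0$, $\mathbf 1$, $\mathbf 2$, $\NN$, $+$, $\Pi$, $\Sigma$, identity types and W-types, together with univalent universes $\UU_0,\UU_1,\ldots$ and propositional truncations $\brck{-}$.
Our terminology is that of~\cite{HoTTbook}.

\textbf{Metatheory.}
Section~\ref{sec:ordinal} is carried out inside this theory, and does not use truncations.
The model of Section~\ref{sec:realisability} is built in ZFC with a sequence $\kappa_0<\kappa_1<\ldots$ of inaccessible cardinals, and our consistency statements are relative to this.

\section{The Statements of the Theorems}\label{sec:statements}

We first fix some notation.
For a type $X$, we write $\mathsf{Small}_0(X)\defeq\sm{Y:\UU_0}(Y\simeq X)$.
We say that $X$ is \emph{subcountable}, written $\mathsf{Subc}(X)$, if there are a predicate $Q:\NN\to\Omega_{\UU_0}$ and a surjection from $\sm{n:\NN}Q(n)$ onto $X$.

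A \emph{tight apartness} on $X$ is a symmetric, proposition-valued relation $\apart$ such that, for all $x,y,z:X$,
\begin{align}
&\neg(x\apart x), \label{eq:irrefl}\\
&x\apart y\to\brck{(x\apart z)+(y\apart z)}, \label{eq:cotrans}\\
&\neg(x\apart y)\to x=y. \label{eq:tight}
\end{align}
For $X:\UU_k$, we write $\mathsf{Apart}(X)$ for the type of tight apartness relations with values in $\UU_k$.\footnote{Relations with values in a higher universe are covered by lifting $X$ to that universe.}
If $X$ has decidable equality, then $\neg(x=y)$ is a tight apartness.
If $X$ has a tight apartness, then $x=y$ is logically equivalent to a negation.
Hence $X$ is \emph{separated}, meaning that $\neg\neg(x=y)$ implies $x=y$.

Our results are the following.

\begin{theorem}\label{thm:power}
For every universe $\UU$, the type $\UU\to\Omega_\UU$ has no copy in $\UU$.
\end{theorem}

\begin{theorem}\label{thm:model}
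Univalent type theory has a model in which $\mathbf 0$ has no closed term and in which, for every $k$, there is a closed term of type
\begin{equation}\label{eq:main}
\prd{X:\UU_k}\Big(\mathsf{Apart}(X)\to\neg\neg\big(\mathsf{Small}_0(X)\times\mathsf{Subc}(X)\big)\Big).
\end{equation}
\end{theorem}

The first theorem answers Question~10.5 of~\cite{BCDE}.
The answer to Question~10.4 follows from the second:

\begin{corollary}\label{cor:decidable}
For every $k$, univalent type theory neither proves nor refutes that there is a set in $\UU_{k+1}$ with decidable equality and no copy in $\UU_k$.
\end{corollary}

\begin{proof}
A copy in $\UU_0$ lifts to a copy in $\UU_k$, so such a set would contradict~\eqref{eq:main}.
On the other hand, excluded middle holds in the simplicial model~\cite{KL}.
It gives decidable equality on the set of ordinals of $\UU_k$, which has no copy in $\UU_k$~\cite[Thm.~4.13]{BCDE}.
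\end{proof}

\section{The ``Ordinal'' Proof}\label{sec:ordinal}

Throughout this section, $\UU$ is a fixed universe.
We write $\Omega$ for $\Omega_\UU$ and $\Pow(X)$ for $X\to\Omega$, and we tacitly replace small types by their copies.
The hypothesis that we want to refute gives us a weak form of impredicativity to work with.

\begin{lemma}\label{lem:omega}
If $\Pow(\UU)$ is small, then so is $\Omega$.
\end{lemma}

\begin{proof}
The map $c:\Pow(\UU)\to\Pow(\UU)$ which sends $\varphi$ to the constant predicate with value $\varphi(\mathbf 1)$ is an endofunction of a small set.
Its type of fixed points is therefore small, and this type is equivalent to $\Omega$.
\end{proof}

From here up to and including Lemma~\ref{lem:nocode}, we assume that $\Omega$ is small.
Then $\Pow(X)$ is small whenever $X$ is.
For a small type $X$ and a family $Q$ of small types, we define
\begin{equation}
\exists_{x:X}\,Q(x)\defeq\prd{R:\Omega}\big(\prd{x:X}(Q(x)\to R)\big)\to R.
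\end{equation}
This is a small proposition.
It can be eliminated into \emph{small} propositions, and we will not eliminate it into anything else.

An \emph{ordinal} is a type in $\UU$ with an $\Omega$-valued relation that is transitive, extensional and well-founded.
The last condition says that every element is accessible, and accessibility of an element is a small proposition.
We write $\alpha\down x$ for the ordinal of elements below $x:\alpha$, and $\beta<\alpha$ for $\sm{x:\alpha}(\beta=\alpha\down x)$.
We use the following facts from~\cite[Sec.~4.1]{BCDE}.
The type $\Ord$ of ordinals is a set, and $<$ is a transitive, extensional and well-founded relation on it.
The types $\alpha=\beta$ and $\alpha<\beta$ are small propositions.
The predecessors of $\alpha\down x$ are the ordinals $\alpha\down y$ for $y$ below $x$.

The next lemma is the usual construction of suprema by a quotient (cf.~\cite[Lem.~10.3.22]{HoTTbook} and~\cite{dJE}).
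We include it to check that our weak quantifier suffices.

\begin{lemma}\label{lem:segment}
Let $I$ be small, and let $f:I\to\Ord$ be such that $\nu<f(i)$ always implies $\exists_j\,f(j)=\nu$.
Then we can construct an ordinal $\alpha$ with
\begin{equation}
\nu<\alpha\quad\longleftrightarrow\quad\exists_i\,f(i)=\nu.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar\imath:\Pow(I)$ be the predicate $j\mapsto(f(j)=f(i))$.
The carrier of $\alpha$ is the small set $\sm{S:\Pow(I)}\exists_i\,S=\bar\imath$, and its relation is
\begin{equation}
S\prec T\defeq\exists_{i,j}\,(S=\bar\imath)\times(T=\bar\jmath)\times(f(i)<f(j)).
\end{equation}
We have $\bar\imath=\bar\jmath$ iff $f(i)=f(j)$, and $\bar\imath\prec\bar\jmath$ iff $f(i)<f(j)$.
Transitivity, extensionality and accessibility are small propositions, so we may check them on elements of the form $\bar\imath$.
Transitivity is inherited from $\Ord$, and $\bar\imath$ is accessible by induction on $f(i)$.
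If $\bar\imath$ and $\bar\jmath$ have the same predecessors, then so have $f(i)$ and $f(j)$ by the assumption on $f$, and thus $\bar\imath=\bar\jmath$.
This makes $\alpha$ an ordinal.

By induction on $f(i)$, and again by the assumption on $f$, the ordinals $\alpha\down\bar\imath$ and $f(i)$ have the same predecessors and are therefore equal.
Both sides of the claimed equivalence are small propositions, so it follows.
\end{proof}

For $X,Y:\UU$, let $X\preceq Y$ say that there exists an injective map $X\to Y$.
When applied to ordinals, this refers to the carriers only.
The relation is reflexive and transitive, and $\nu<\mu$ implies $\nu\preceq\mu$.
We call an ordinal $\alpha$ \emph{saturated} if $\nu\preceq\mu$ and $\mu<\alpha$ together imply $\nu<\alpha$.

\begin{lemma}[Hartogs' construction]\label{lem:hartogs}
For a small type $J$ and a family $\mu:J\to\Ord$, we can construct an ordinal $H(\mu)$ with
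\begin{equation}\label{eq:hartogs}
\nu<H(\mu)\quad\longleftrightarrow\quad\exists_j\,\nu\preceq\mu(j).
\end{equation}
It is saturated, and $\mu(j)<H(\mu)$ for all $j$.
\end{lemma}

\begin{proof}
Let $I$ be the small type of triples consisting of an index $j$, a subset $S:\Pow(\mu(j))$ and an ordinal structure on $\sm{x:\mu(j)}S(x)$.
Let $f:I\to\Ord$ be the evident map.
If $g:\nu\to\mu(j)$ is injective, then its fibres form such a subset $S$, whose total type is equivalent to $\nu$.
Transporting the order of $\nu$, we get an $i$ with $f(i)=\nu$.
The converse is clear, so $\exists_i\,f(i)=\nu$ is equivalent to the right-hand side of~\eqref{eq:hartogs}.
This condition passes from $\nu$ to its predecessors, and Lemma~\ref{lem:segment} applies.
The last two claims hold because $\preceq$ is transitive and reflexive.
\end{proof}

Given a small type $I$ with a well-founded $\Omega$-valued relation $\prec$, we can iterate this construction.
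We define $\theta_\prec:I\to\Ord$ by recursion, letting $\theta_\prec(i)$ be $H$ of the family of all $\theta_\prec(j)$ with $j\prec i$.
Thus,
\begin{equation}\label{eq:theta}
\nu<\theta_\prec(i)\quad\longleftrightarrow\quad\exists_j\,(j\prec i)\times(\nu\preceq\theta_\prec(j)).
\end{equation}
Each $\theta_\prec(i)$ is saturated, and $j\prec i$ implies $\theta_\prec(j)<\theta_\prec(i)$.

Suppose that the saturated ordinals can be coded by elements of a small set $A$.
We cannot form a small set of those elements which are codes, as this would need resizing.
The following observation replaces that step.

\begin{lemma}[Compression]\label{lem:compress}
Let $A$ be a small set, and let $h:\Ord\to A$ be injective on saturated ordinals.
For every $(I,\prec)$ as above, we can construct a well-founded relation $R:A\to A\to\Omega$ such that, for all $i:I$,
\begin{equation}
\theta_R\big(h(\theta_\prec(i))\big)=\theta_\prec(i).
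\end{equation}
\end{lemma}

\begin{proof}
Write $\theta$ for $\theta_\prec$ and $a_i$ for $h(\theta(i))$, and define
\begin{equation}
R(a,b)\defeq\exists_{j,i}\,(a=a_j)\times(b=a_i)\times(\theta(j)<\theta(i)).
\end{equation}
The values of $\theta$ are saturated, so $a_i=a_{i'}$ implies $\theta(i)=\theta(i')$.
Therefore,
\begin{equation}\label{eq:pred}
R(a,a_i)\quad\longleftrightarrow\quad\exists_j\,(a=a_j)\times(\theta(j)<\theta(i)).
\end{equation}
By induction on the ordinal $\theta(i)$, every $a_i$ is accessible.
Any predecessor of an arbitrary $b:A$ is one of the $a_j$, and thus $R$ is well-founded.

We show $\theta_R(a_i)=\theta(i)$ by another induction on $\theta(i)$.
From \eqref{eq:theta} for $R$, from \eqref{eq:pred}, and from the induction hypothesis, we get
\begin{equation}
\nu<\theta_R(a_i)\quad\longleftrightarrow\quad\exists_j\,(\theta(j)<\theta(i))\times(\nu\preceq\theta(j)).
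\end{equation}
The right-hand side implies $\nu<\theta(i)$, since $\theta(i)$ is saturated.
Conversely, it follows from $\nu<\theta(i)$ by~\eqref{eq:theta}, since $j\prec i$ gives $\theta(j)<\theta(i)$.
The two ordinals have the same predecessors and are hence equal.
\end{proof}

\begin{lemma}\label{lem:nocode}
No map from $\Ord$ to a small set is injective on saturated ordinals.
\end{lemma}

\begin{proof}
Assume that $h:\Ord\to A$ is such a map.
The well-founded relations $A\to A\to\Omega$ form a small set $F$.
Consider $I\defeq(F\times A)+\mathbf 1$, and write $\top$ for the element of the second summand.
We put $(R,a)\prec(R',a')$ if $R=R'$ and $R(a,a')$, we put $(R,a)\prec\top$ always, and we relate nothing else.
Induction along $R$ shows that $(R,a)$ is accessible, so $\prec$ is well-founded.
A second such induction, using~\eqref{eq:theta}, shows $\theta_\prec(R,a)=\theta_R(a)$.
It follows that $\theta_R(a)<\theta_\prec(\top)$ for all $R$ and $a$.
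But Lemma~\ref{lem:compress} provides $R$ and $a$ for which these two ordinals are equal, and $<$ is irreflexive.
\end{proof}

It remains to see that a saturated ordinal is determined by a predicate on the universe.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Assume that $\Pow(\UU)$ is small.
By Lemma~\ref{lem:omega}, so is $\Omega$, and the preceding lemmata are available.
Define $h:\Ord\to\Pow(\UU)$ by
\begin{equation}
h(\alpha)(X)\defeq\exists_{x:\alpha}\,X\preceq\alpha\down x.
\end{equation}
If $\alpha$ is saturated, then $\nu<\alpha$ holds exactly if the carrier of $\nu$ satisfies $h(\alpha)$.
By extensionality of $\Ord$, the map $h$ is injective on saturated ordinals.
This contradicts Lemma~\ref{lem:nocode}.
\end{proof}

\section{The ``Realisability'' Proof}\label{sec:realisability}

We now turn to Theorem~\ref{thm:model}.
After recalling cubical assemblies, we define a submodel and then determine its closed separated types.

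An \emph{assembly} $M$ is a set together with a non-empty set $E_M(m)\subseteq\NN$ of \emph{realisers} for each element $m$.
A morphism of assemblies is a function $f$ that is \emph{tracked}: some partial recursive function sends each realiser of each $m$ to a realiser of $f(m)$.
The \emph{image} of $f$ is its set-theoretic image, in which an element is realised by the realisers of its preimages.
An assembly is \emph{modest} if no number realises two different elements.

A \emph{cubical assembly} $X$ is a presheaf, internal to assemblies, on the cube category of~\cite{swanUemura}.
It consists of assemblies $X_n$ of $n$-cubes, with uniformly tracked restriction maps.
The interval $\II$ is represented by the $1$-cube, and we call the elements of $X_0$ \emph{vertices}.
The cube category has finite products, with the $0$-cube as its terminal object.
Each cube has a vertex, and any two of its vertices are joined by a zigzag of edges.
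In particular, the functor $\Delta$ which sends an assembly to the constant presheaf is left adjoint to $X\mapsto X_0$, and we have the following principle.
\begin{itemize}
\item[(V)] The global elements of $X$ correspond to its vertices.
If there are none, then every $X_n$ is empty, and there is a map $X\to\mathbf 0$.
\end{itemize}

A \emph{fibration} is a family $Y$ over a cubical assembly $\Gamma$ with a composition operation in the sense of~\cite{OP}.
This operation takes a line $\gamma:\II\to\Gamma$, a cofibrant proposition $\phi$, a partial section $u:\phi\to\prd{i:\II}Y(\gamma(i))$, and an element over one end of $\gamma$ which agrees with $u$.
It returns an element over the other end which agrees with $u$.
From it, one derives \emph{filling}, which extends the same data to a section over the whole line.
We rely on the following results.

\begin{proposition}[\cite{uemura,swanUemura}; for W-types, see also~\cite{swanW}]\label{prop:casm}
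\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Cubical assemblies model extensional type theory with finite sums, $\NN$, $\Pi$, $\Sigma$, W-types, images, and universes $\VV_k$ closed under these, where $\VV_k$ is induced by $\kappa_k$.
Finite limits, finite sums, $\NN$ and images are computed degreewise.
\item The fibrations model intensional type theory with the same finite sums, $\NN$, $\Pi$ and $\Sigma$, with identity types that are equivalent to path types, and with propositional truncations.
There are univalent universes $\UU_k$ which classify the fibrations with fibres in $\VV_k$.
\item In this model, nullification at any family of types in $\UU_0$, indexed by a type in $\UU_0$, exists and preserves each $\UU_k$.
\end{enumerate}
\end{proposition}

Note that our $\UU_0$ is not the impredicative universe of~\cite{uemura}.
We write $\doteq$ for the equality of the extensional theory, and $=$ for the identity type of a fibration.
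A \emph{strict proposition} is a type in which any two elements are related by $\doteq$.
The image of $Y\to\mathbf 1$, in any context, is the bracket type $[Y]$ of~\cite{AB}.
It is the least strict proposition implied by $Y$, and should not be confused with $\brck Y$.

Let us call a type \emph{pathless} if, in the extensional theory, every map from $\II$ into it is constant.\footnote{Such types are called \emph{discrete} in~\cite{uemura,swanUemura}. We avoid this word, as it is also used for types with decidable equality.}
Strict propositions are pathless.
So is $\Delta M$, since the $n$-cubes of $(\Delta M)^\II$ are the $(n+1)$-cubes of $\Delta M$.
A family of pathless types over a pathless base is a fibration, where composition returns the element that it is given.
It follows that $\Delta M$ is a set of the intensional model, and that $=$ and $\doteq$ are logically equivalent on it.

We can now define the propositions that we want to force.

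\begin{definition}
Let $G$ be the assembly of non-empty subsets $S\subseteq\NN$, with $E_G(S)\defeq S$.
Let $\dot G$ be the assembly of pairs $(S,n)$ with $n\in S$, where $(S,n)$ is realised by $n$ only.
For $S:\Delta G$, we write $\Real(S)$ for the strict fibre of the projection $\Delta\dot G\to\Delta G$, and we set
\begin{equation}
P(S)\defeq\brck{\Real(S)}.
\end{equation}
A fibration $Y$ is \emph{null} if $\const:Y\to(P(S)\to Y)$ is an equivalence for every $S:\Delta G$.
We write $\bigcirc$ for the corresponding nullification.
\end{definition}

Here, $\Real$ is a fibration because it is pathless over a pathless base, and both $\Delta G$ and $P(S)$ lie in $\UU_0$.
The image of $\dot G\to G$ is $G$, with exactly its given realisers.
Hence $[\Real(S)]$ holds for all $S$, and so does $[P(S)]$.
This gives us a second principle.
\begin{itemize}
\item[(S)] To prove a strict proposition, we may assume an element of $P(S)$.
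\end{itemize}

To show that $Y$ is null, it is enough to find $e:(P(S)\to Y)\to Y$ with $e(\const(y))=y$ for all $y$.
Indeed, $P(S)$ is a proposition, so for any $u$ and $p$ we have $u=\const(u(p))$, and therefore $e(u)=u(p)$.
The first part of the next lemma is an observation of Swan and Uemura~\cite{swanUemura}.

\begin{lemma}\label{lem:pathless}
Every fibration with pathless fibres is null.
Further, for every fibration $Y$, there is a map $\bigcirc\brck Y\to[Y]$.
\end{lemma}

\begin{proof}
Let $Z$ be pathless and $u:P(S)\to Z$, and consider
\begin{equation}
T(u)\defeq\sm{z:Z}\prd{p:P(S)}u(p)\doteq z.
\end{equation}
By (S), any two elements of $T(u)$ are strictly equal.
Any two elements of $P(S)$ are joined by a path, so $u$ takes the same value on them.
Hence $P(S)$ implies $T(u)$, and $T(u)$ holds by (S).
Its first component is the required $e(u)$, and uniqueness gives $e(\const(z))\doteq z$.

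For the second claim, transport in $Y$ along a line induces transport in $[Y]$.
This is a composition operation, since agreement with a partial section is automatic in a strict proposition.
Thus $[Y]$ is a fibration.
It is a proposition, and it is null by the first claim.
The map $Y\to[Y]$ therefore extends to $\brck Y$, and then to $\bigcirc\brck Y$.
\end{proof}

Subuniverses of this kind need not be closed under inductive types.
In our case they are, because termination of a recursion can be expressed as a strict proposition.

\begin{lemma}\label{lem:W}
Let $A$ be a fibration and $B$ a fibration over $A$.
Then the W-type $W$ of $A$ and $B$ is a fibration.
If $A$ is null, then so is $W$.
\end{lemma}

\begin{proof}
The first claim is folklore, and we recall the construction.
Fix a line in the context, and indicate by a subscript $i$ the types over its point $i$.
We define composition from $0$ to $1$ by recursion on the given element $\wsup(a_0,f):W_0$, simultaneously for all partial sections.
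Write the partial section as $i\mapsto\wsup(a'(i),f'(i))$.
Filling in $A$ gives a section $a$ which extends $a_0$ and $a'$.
For $b_1:B_1(a(1))$, filling in $B$ from $1$ to $0$, with the empty partial section, gives a section $b$ over $a$ that ends in $b_1$.
The recursive call on $f(b(0))$, with the partial section $i\mapsto f'(i)(b(i))$, returns some $g(b_1):W_1$.
The result is $\wsup(a(1),g)$.
Where the partial section is defined, we have $a(1)\doteq a'(1)$ and $g(b_1)\doteq f'(1)(b_1)$, as required.
The other direction is symmetric.

Now let $A$ be null, fix $S$, and abbreviate $P(S)$ to $P$.
Given $u:P\to W$, write $u(p)\doteq\wsup(a(p),f(p))$.
The type
\begin{equation}\label{eq:ext}
\sm{a':A}\prd{p:P}a'=a(p)
\end{equation}
is contractible, and we call its centre $(a_u,q)$.
For $b:B(a_u)$, we define $u_b:P\to W$ by
\begin{equation}
u_b(p)\defeq f(p)\big(\mathsf{transport}^B(q(p),b)\big).
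\end{equation}
We want a function $e:(P\to W)\to W$ which satisfies
\begin{equation}\label{eq:unfold}
e(u)\doteq\wsup\big(a_u,\lambda b.\,e(u_b)\big).
\end{equation}

Working in the extensional theory, we define its graph by recursion on the second argument:
\begin{equation}
C(u,\wsup(a',g))\defeq\sm{\_:a_u\doteq a'}\prd{b:B(a')}C(u_b,g(b)).
\end{equation}
Induction on $w$ shows that $C(u,w)$ is a strict proposition, and that $C(u,w)$ and $C(u,w')$ imply $w\doteq w'$.
Thus $D(u)\defeq\sm{w:W}C(u,w)$ is a strict proposition, and it holds as soon as all $D(u_b)$ hold.
To prove $D(u)$ for all $u$, we may by (S) assume some $p:P$.
Then each $u_b(p)$ is an immediate subtree of $u(p)$, and the claim follows by induction on the tree $u(p)$.
Taking first components, we obtain $e$ with~\eqref{eq:unfold}.

Finally, we show $e(\const(w))=w$ by induction on $w\doteq\wsup(a,f)$.
For the constant function $u$ with value $w$, the centre of~\eqref{eq:ext} is equal to $(a,\lambda p.\,\mathsf{refl})$.
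Substituting this into~\eqref{eq:unfold}, we get
\begin{equation}
e(\const(w))=\wsup\big(a,\lambda b.\,e(\const(f(b)))\big)=\wsup(a,f),
\end{equation}
where the second step is the induction hypothesis.
\end{proof}

Let $\Mod$ be the model whose contexts are cubical assemblies, whose types are fibrations with a proof of being null, and whose terms are the terms of the underlying fibrations.

\begin{lemma}\label{lem:model}
$\Mod$ is a model of univalent type theory, with $\bigcirc\brck{-}$ as its truncation.
Its empty type has no closed term.
\end{lemma}

\begin{proof}
We use the general theory of~\cite{RSS}, in the same way as~\cite{swanUemura}.
Null types are closed under $\mathbf 1$, $\Pi$, $\Sigma$, identity types and equivalence, and $\bigcirc$ preserves propositions.
Hence $\bigcirc\brck Y$ is the universal null proposition implied by $Y$.
Nullification at a family of propositions is left exact, and so the type of null types in $\UU_k$ is itself null~\cite[Thm.~3.11 and Cor.~3.12]{RSS}.
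It is univalent, being a subtype of $\UU_k$, and it serves as the $k$-th universe of $\Mod$.

The types $\mathbf 0$, $\mathbf 2$ and $\NN$ are constant presheaves, so they are null by Lemma~\ref{lem:pathless}.
A binary sum is equivalent to a $\Sigma$-type over $\mathbf 2$, and W-types are covered by Lemma~\ref{lem:W}.
All these constructions stay in the given universe by Proposition~\ref{prop:casm}.
The empty type is the empty presheaf, which has no global element.
\end{proof}

The following lemma is the purpose of the family $P$.
It makes no assumption on the size of $X$.

\begin{lemma}\label{lem:assembly}
Let $X$ be a closed type of $\Mod$ with a closed proof that $X$ is separated.
For vertices $x,y$ of $X$, write $x\sim y$ if the closed type $x=y$ has a vertex.
Let $M$ be the set $X_0/{\sim}$, where a class is realised by all realisers of its members.
Then $X$ is equivalent to $\Delta M$ in $\Mod$.
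\end{lemma}

\begin{proof}
By (V), vertices are closed terms, so $\sim$ is defined and is an equivalence relation.
An element of $X_1$ is a path between its two ends.
Thus, all vertices of a cube of $X$ lie in the same class.
Sending each cube to this class defines a natural map $\pi:X\to\Delta M$, which is tracked by computing a realiser of the first vertex.

Consider the closed type
\begin{equation}
\sm{x,y:X}(\pi(x)=\pi(y))\times\neg(x=y).
\end{equation}
A vertex of it would give closed terms $x$ and $y$ with $x\sim y$, together with a closed term of $\neg(x=y)$, and hence a closed term of $\mathbf 0$.
So the type is empty by (V).
This means that $\pi(x)=\pi(y)$ implies $\neg\neg(x=y)$, and therefore $x=y$.
As $\Delta M$ is a set, it follows that the fibres of $\pi$ are propositions.

We have to show that they are inhabited.
The function $E_M:M\to G$ is tracked by the identity.
The pullback of $\dot G$ along it is, up to isomorphism, the assembly $\dot M$ of pairs $(m,n)$ with $n\in E_M(m)$, where $(m,n)$ is realised by $n$ only.
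For each such pair, we choose (in the metatheory) a vertex $s(m,n)$ in the class $m$ which is realised by $n$.
Whatever choices we make, $s:\dot M\to X_0$ is tracked by the identity.
Its transpose $\Delta\dot M\to X$ is a map over $\Delta M$.
In the context $m:\Delta M$, it is thus a function
\begin{equation}
\Real(E_M(m))\to\sm{x:X}\pi(x)=m.
\end{equation}
The codomain is a proposition, so we may replace the domain by $P(E_M(m))$.
The codomain is also null, because $X$ and $\Delta M$ are.
Hence it is inhabited.
\end{proof}

We are now in a position to use McCarty's argument~\cite{mccarty}.

\begin{lemma}\label{lem:modest}
If $X$ has a closed tight apartness in $\Mod$, then the assembly $M$ of Lemma~\ref{lem:assembly} is modest.
\end{lemma}

\begin{proof}
Assume that the vertices $x$ and $y$ have a common realiser $n$, but that $x\not\sim y$.
The closed type $x\apart y$ has a vertex.
Otherwise, (V) would give its negation, and \eqref{eq:tight} would give $x\sim y$.
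From \eqref{eq:cotrans} and Lemma~\ref{lem:pathless}, we get a closed term of type
\begin{equation}
\prd{z:X}\big[(x\apart z)+(y\apart z)\big].
\end{equation}
In other words, if $Z\defeq\sm{z:X}\big((x\apart z)+(y\apart z)\big)$, then the inclusion of the image of $Z\to X$ has a section.
Let $t$ track this section in degree $0$.
By the description of images, $t$ sends every realiser of a vertex $z$ to a realiser of some vertex of $Z$ over $z$.

So $t(n)$ realises both a vertex over $x$ and a vertex over $y$.
By~\eqref{eq:irrefl}, the former lies in the right summand and the latter in the left one.
But the map $Z_0\to\mathbf 2$ which records the summand is tracked, and the two elements of $\mathbf 2$ have no realiser in common.
This is a contradiction.
\end{proof}

All that is left is to pass from closed types to a statement that quantifies over a universe.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
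We take the model $\Mod$ of Lemma~\ref{lem:model}.
First, let $X$ be a closed type with a closed tight apartness.
By the last two lemmata, $X\simeq\Delta M$ for a modest assembly $M$.
The carrier of $M$ is countable, so we may take $\Delta M$ to lie in $\VV_0$.
It is a null fibration, and we obtain a closed term of $\mathsf{Small}_0(X)$.

Since $M$ is modest, the second projection $\dot M\to\NN$ is injective.
The strict fibres of $\Delta\dot M\to\Delta\NN$ are therefore strict propositions over a pathless base.
By Lemma~\ref{lem:pathless}, they form a predicate on $\NN$ with values in the first universe of $\Mod$, and its total type is $\Delta\dot M$.
The fibre of $\Delta\dot M\to\Delta M$ over $m$ is equivalent to $\Real(E_M(m))$, whose truncation in $\Mod$ is $\bigcirc P(E_M(m))$.
This type is null and is implied by $P(E_M(m))$, so it is inhabited.
We obtain a closed term of $\mathsf{Subc}(X)$.

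Now consider the interpretation in $\Mod$ of
\begin{equation}
\sm{X:\UU_k}\mathsf{Apart}(X)\times\neg\big(\mathsf{Small}_0(X)\times\mathsf{Subc}(X)\big).
\end{equation}
A vertex of this type is a closed term.
Applying what we have just shown to its first two components, and then using the third, we would get a closed term of $\mathbf 0$.
Hence there is no vertex, and (V) gives a map from this type to $\mathbf 0$.
Currying it, we get~\eqref{eq:main}.
\end{proof}

\section{A Sample Application: Large Fields}\label{sec:fields}

It is a theorem of univalent type theory that some commutative ring in $\UU^+$ is isomorphic to no ring in $\UU$~\cite[Sec.~9]{BCDE}.
The proof uses free structures, which are not available for fields.
Theorem~\ref{thm:model} shows that no other proof can work for them either.
We use the two usual constructive notions (see~\cite{MRR}).

\begin{definition}
A commutative ring is a \emph{Heyting field} if the relation ``$x-y$ is invertible'' is a tight apartness.
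It is a \emph{discrete field} if $0\neq1$ and every element is zero or invertible.
\end{definition}

Every discrete field is a Heyting field.

\begin{theorem}\label{thm:fields}
For either notion of field and every $k$, univalent type theory neither proves nor refutes that some field in $\UU_{k+1}$ is isomorphic to no field in $\UU_k$.
\end{theorem}

\begin{proof}
If the carrier of a field has a copy in $\UU_k$, we can transport the ring operations to it, and the result is an isomorphic field.
The carrier of a field as in the statement would therefore have a tight apartness and no copy in $\UU_0$.
This contradicts~\eqref{eq:main}.

Under excluded middle, take the field of rational functions over $\mathbb Q$ with one variable for each ordinal of $\UU_k$.
It is a discrete field in $\UU_{k+1}$, and the variables form a decidable subset of it.
A copy of this field in $\UU_k$ would thus give a copy of the set of ordinals, which is impossible.
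\end{proof}

The principle~\eqref{eq:main} excludes large carriers for several other structures.
A metric space has the tight apartness $d(x,y)>0$.
A trichotomous ordinal has decidable equality.
A \emph{totally separated} type, that is, one whose elements are determined by their values under all maps into $\mathbf 2$, has the tight apartness ``some map into $\mathbf 2$ distinguishes $x$ from $y$''.
In each case, the theory cannot even construct an example together with a proof that it is not subcountable.

\section{The Big Picture: Provable and Independent Cases}\label{sec:picture}

Figure~\ref{fig:status} collects the statements that we have discussed.
Our two theorems treat the two obstacles from the introduction, with opposite outcomes.
The lack of resizing can be worked around when we measure the size of $\UU\to\Omega_\UU$.
The lack of decidable equality is essential: no large set that the theory constructs can be shown to have it, or to have a tight apartness.

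\begin{figure}[ht]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
statement & status & \\
\hline
there is a large set & provable & \cite{BCDE}\\
there is a large group, or commutative ring & provable & \cite{BCDE}\\
$\UU\to\Omega_\UU$ is large, given resizing & provable & \cite{BCDE}\\
$\UU\to\Omega_\UU$ is large & provable & (here)\\
\hline
there is a large set with decidable equality & independent & (here)\\
there is a large set with a tight apartness & independent & (here)\\
there is a large field & independent & (here)\\
\hline
\end{tabular}
\end{center}
\caption{Large sets and structures in univalent type theory}\label{fig:status}
\end{figure}

The double negation in~\eqref{eq:main} is harmless for these statements, since being large is itself a negation.
Removing it would give a principle of a different nature.
Every proposition has decidable equality, so the resulting statement would imply propositional resizing.
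Our argument inspects only the vertices of a universe, and it does not establish this stronger principle in $\Mod$.

One may also wonder whether ``tight apartness'' can be weakened to ``separated''.
In $\Mod$, it cannot.
Take a set of cardinality $\kappa_0$, and make it an assembly $M$ by letting every number realise every element.
Then $\Delta M$ is null and separated, but it has $\kappa_0$ pairwise different closed terms, which is too many for a type in the first universe.
Whether univalent type theory itself can construct a large separated set is not decided by our results.

\end{document}
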